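\documentclass[11pt,oneside]{article}

\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\pos}[1]{\|#1\|_{+}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\LARGE\bf An Elementary Convergence Proof for Fictitious Play\\
in Markov Games with Single Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Fictitious play approaches equilibrium in zero-sum and in identical-interest strategic-form games, and both facts have short discrete-time proofs. Sayin, Zhang and Ozdaglar (2022) extended them to Markov games with a single controller, for a two-timescale dynamic in which each player keeps her own $Q$-function estimate. Their argument relies on the theory of stochastic approximation with differential inclusions. In this paper, we prove their theorem directly from the update rule. The identical-interest case follows by summing two one-step inequalities. The zero-sum case follows from a Robinson-type induction on the number of actions in use. The only outside result we need is Shapley's theorem on the value of a zero-sum Markov game. One clause of the original statement, convergence of the beliefs to a \emph{single} equilibrium in every zero-sum game, is false as printed. We give a counterexample, adapted from Moon (2026), and prove convergence to the equilibrium set in its place. All other assertions are proved under the original hypotheses.

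\section{Introduction}

Markov games (MGs), due to \citet{Shapley53}, describe players whose actions determine both what they earn now and which state they face next. When there is only one state, a classical argument for Nash equilibrium (NE) is that myopic players find it. Under fictitious play \citep{Brown51}, beliefs approach the set of equilibria in zero-sum games \citep{Robinson51} and in identical-interest games \citep{MS96}. Both proofs work with the discrete-time iterates themselves.

\citet[Theorem 3]{SZO22} showed that one uncoupled dynamic has this \emph{fictitious-play-property} in both classes of MGs, when a single player controls the transitions. Their proof is much heavier than the classical ones. For identical interests, they first establish an approximate monotonicity of the $Q$-function estimates over long time intervals, by estimating double sums of products of step sizes. They then locate the limit of the beliefs through weakened fictitious play \citep{LC06} and the chain-recurrent sets of a differential inclusion \citep{BHS05}. For zero-sum games, they refer to the proof in \citep{SPO22}, which combines differential inclusions with asynchronous stochastic approximation. This raises the following question:

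\begin{center}
\emph{Can the fictitious-play-property of these Markov games be proved\\
as directly as that of strategic-form games?}
\end{center}

\paragraph{Contributions.} We give such a proof. It uses no continuous-time limit and no theorem about learning dynamics. There are three simplifications.
\begin{enumerate}
\item[1)] For identical interests, \citet{SZO22} derive a recursion for a Bellman residual. We apply it to the \emph{one-sided} residual, for which it telescopes. This removes the long-interval estimates.
\item[2)] Their calculation also produces the players' best-response gaps, which they discard as non-negative terms. We keep them. The resulting sum forces the gaps to vanish, which removes the differential inclusion.
\item[3)] For zero-sum games, we run Robinson's induction on time windows of bounded length, where the $Q$-function estimates hardly move. A one-sided contraction argument then finishes the proof.
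\end{enumerate}
We also correct the zero-sum clause of the original statement; see Remark~\ref{rem:compare}.

\subsection{Related work}

\paragraph{Fictitious play in strategic-form games.} The induction in Lemma~\ref{lem:zero} is the idea of \citet{Robinson51}, adapted to general step sizes and to drifting payoffs that need not sum to zero. \citet{VT82} earlier extended her theorem to convergent sequences of zero-sum matrix games and applied it to MGs. Expanding the common payoff to second order and summing the weighted gaps is the idea of \citet{MS96}. \citet{Moon26} shows that zero-sum fictitious play may fail to converge to a point under every tie-breaking rule. Proposition~\ref{prop:example} is a variant of his $2\times3$ example.

\paragraph{Fictitious play in MGs.} The dynamic studied here is the synchronous form of the one in \citep{SPO22}. The quantity controlled in Lemma~\ref{lem:zero} is a variant of their Lyapunov function, which extends that of \citet{Harris98}. The plan of first controlling the sum of the two players' estimates is also theirs. \citet{LPX20} and \citet{BL22} study dynamics with a continuation payoff shared by all players. The latter give a discrete-time proof for identical interests, based on approximate monotonicity, and treat zero-sum games by stochastic approximation. \citet{DAS26} extend the monotonicity technique to a payoff-based dynamic, again identifying the limit through the continuous-time best-response dynamic.

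\paragraph{MGs with single controller.} The closest work is \citep{SZO22}, and we know of no other proof of its main theorem. We take two ideas from it and prove them anew: all players effectively respond to the controller's estimate, and the residual obeys the recursion \eqref{eq:m} (compare their Lemma~7). \citet{Sayin22} uses the first idea for a different dynamic with turn-based controllers.

\subsection{Organization}
We fix the model in \S\ref{sec:model} and the dynamic in \S\ref{sec:FP}. The theorem and its proof are in \S\ref{sec:result}, and \S\ref{sec:conclusion} concludes. The appendices prove the three lemmas and the counterexample.

\section{Markov Games with Single Controller}\label{sec:model}

An $n$-player MG consists of a finite state set $S$, finite action sets $A^i$ with product $A$, stage-payoffs $r^i:S\times A\to\mathbb{R}$, transition probabilities $p(s'|s,a)$, and a discount factor $\gamma\in[0,1)$. A stationary strategy of player $i$ is a map $\pi^i:S\to\Delta(A^i)$, where $\Delta(A^i)$ is the set of mixed actions. Under a profile $\pi$, her utility from the initial state $s$ is
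\[
U^i(s;\pi):=\mathbb{E}\Big\{\sum_{k\ge0}\gamma^k r^i(s_k,a_k)\;\Big|\;s_0=s\Big\}.
\]

\begin{definition}[Stationary NE]
A profile $\pi_*$ is a stationary NE if $U^i(s;\pi_*)\ge U^i(s;\pi^i,\pi_*^{-i})$ for all $i$, $s$ and $\pi^i$.
\end{definition}

These inequalities then hold for every initial distribution as well. The game is \emph{identical-interest} if $r^i=r$ for all $i$, and \emph{zero-sum} if $n=2$ and $r^1+r^2=0$. It has a \emph{single controller}, labeled player $1$, if $p(s'|s,a)$ depends on $a$ only through $a^1$.

We extend functions on $S\times A$ multilinearly to mixed actions. For $v:S\to\mathbb{R}$, and for a real function $f$ on a finite set, we write
\[
(Pv)(s,a):=\sum_{s'}p(s'|s,a)v(s'),\qquad \|f\|:=\max|f|,\qquad \pos{f}:=\max\{0,\max f\}.
\]
Inequalities between functions are entrywise. The \emph{$Q$-function} of player $i$ associated with $\pi$ is the unique solution of
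\begin{equation}\label{eq:bellman}
Q=r^i+\gamma Pv,\qquad v(s)=\max_{a^i}Q(s,a^i,\pi^{-i}(s))\quad\forall s.
\end{equation}

We quote one result, from \citep{Shapley53}. In a zero-sum MG, there are functions $v_*^1=-v_*^2$ on $S$ and a stationary profile $\hat\pi$ such that $Q_*^i:=r^i+\gamma Pv_*^i$ satisfies
\begin{equation}\label{eq:shapley}
Q_*^i(s,\hat\pi^i(s),a^{-i})\ge v_*^i(s)\qquad\forall (i,s,a^{-i}).
\end{equation}

\section{Fictitious Play in Markov Games}\label{sec:FP}

At stage $k$, player $i$ holds an estimate $Q_k^i:S\times A\to\mathbb{R}$, and her opponents share a belief $\pi_k^i$ about her strategy. At every state she picks a best response, with ties broken arbitrarily, and records its value:
\[
a_k^i(s)\in\argmax_{a^i}Q_k^i(s,a^i,\pi_k^{-i}(s)),\qquad
v_k^i(s):=\max_{a^i}Q_k^i(s,a^i,\pi_k^{-i}(s)).
\]
With step sizes $\alpha_k,\beta_k\in(0,1)$, the dynamic of \citep{SZO22} is
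\begin{subequations}\label{eq:FP}
\begin{align}
\pi_{k+1}^i(s)&=(1-\alpha_k)\pi_k^i(s)+\alpha_k a_k^i(s),\label{eq:pi}\\
Q_{k+1}^i&=(1-\beta_k)Q_k^i+\beta_k(r^i+\gamma Pv_k^i).\label{eq:Q}
\end{align}
\end{subequations}
In that paper all players are initialized alike, for instance with uniform beliefs and $Q_0^i=0$. We allow any initial values, except that $Q_0^1=\dots=Q_0^n$ in the identical-interest case. The \emph{best-response gap} of player $i$ is
\[
g_k^i(s):=v_k^i(s)-Q_k^i(s,\pi_k(s))\ge0.
\]

\begin{remark}[The iterates move slowly]\label{rem:slow}
Let $B:=\max_i\max\{\|Q_0^i\|,\|r^i\|/(1-\gamma)\}$. By induction, $\|v_k^i\|\le\|Q_k^i\|\le B$, and hence $\|Q_{k+1}^i-Q_k^i\|\le2B\beta_k$. Updating the belief about one player changes an expected payoff by at most $2B\alpha_k$. So, when $\beta_k\le\alpha_k$, each of
\[
Q_k^i(s,a^i,\pi_k^{-i}(s)),\qquad v_k^i(s),\qquad Q_k^i(s,\pi_k(s))
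\]
changes by at most $L\alpha_k$ between stages $k$ and $k+1$, where $L:=2(n+1)B$.
\end{remark}

\section{Convergence Results and Proofs}\label{sec:result}

\begin{theorem}\label{thm:main}
Consider \eqref{eq:FP} in a single-controller MG that is identical-interest or zero-sum. Assume that
\begin{itemize}
\item[(i)] $\alpha_k\to0$ and $\beta_k\to0$,
\item[(ii)] $\sum_k\alpha_k=\sum_k\beta_k=\infty$,
\item[(iii)] $\sum_k\alpha_k^2<\infty$,
\item[(iv)] $\beta_k\le\alpha_k$ for all $k$, and $\beta_k/\alpha_k\to0$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] Each $Q_k^i$ converges to a limit $Q_*^i$. We have $Q_*^1=\dots=Q_*^n$ in the identical-interest case, and $Q_*^1=-Q_*^2$ in the zero-sum case.
\item[(b)] Every limit point of $\{\pi_k\}$ is a stationary NE, and its $Q$-functions are the $Q_*^i$. In particular, the distance from $\pi_k$ to the set of stationary NE tends to zero.
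\item[(c)] If, for each $s$, the stage-game with payoffs $\{Q_*^i(s,\cdot)\}_i$ has at most countably many equilibria, then $\pi_k$ converges to a stationary NE.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
For identical interests, Theorem~\ref{thm:main} contains everything asserted in \citep[Theorem 3]{SZO22}, and (b) holds without any countability hypothesis. For zero-sum games, there are two differences. First, the original writes one limit $Q_*$ for both players, which has to be read with opposite signs. Second, it asserts that $\pi_k$ converges without the hypothesis in (c). That assertion is false, as the next proposition shows, and (b) and (c) replace it.
\end{remark}

\begin{proposition}\label{prop:example}
There are a one-state zero-sum MG and step sizes satisfying (i)--(iv) such that, starting from uniform beliefs and $Q_0^i=0$, the sequence $\pi_k$ fails to converge under every tie-breaking rule.
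\end{proposition}

The example is in Appendix~\ref{app:example}. It plays no part in the proof of the theorem.

\subsection{Proof of Theorem \ref{thm:main}}

In each class of games, we will find functions $v_*^i$ such that
\begin{equation}\label{eq:goal}
\boxed{\;v_k^i\to v_*^i,\qquad Q_k^i\to Q_*^i:=r^i+\gamma Pv_*^i,\qquad g_k^i\to0\qquad\forall i.\;}
\end{equation}
A common last step then gives the theorem. We use two standard facts about sequences, proved in Appendix~\ref{app:seq}.\footnote{The first is the deterministic case of the lemma of \citet{RS71}. The second is a synchronous, one-sided form of the contraction argument for $Q$-learning; compare \citep{Tsitsiklis94,SC21}.}

\begin{lemma}\label{lem:seq}
\begin{itemize}
\item[(a)] Let $\{z_k\}$ be bounded, with $z_{k+1}\le z_k-b_k+c_k$, where $b_k,c_k\ge0$ and $\sum_kc_k<\infty$. Then $z_k$ converges and $\sum_kb_k<\infty$.
\item[(b)] Let $D_k:S\times A\to\mathbb{R}$ and $d_k:S\to\mathbb{R}$ satisfy
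\[
D_{k+1}=(1-\beta_k)D_k+\beta_k\gamma Pd_k,\qquad \pos{d_k}\le\pos{D_k}+o(1).
\]
Then $\pos{D_k}\to0$ and $\pos{d_k}\to0$.
\end{itemize}
\end{lemma}

\paragraph{Identical-interest games.} We track the controller's estimate of the payoff under the current beliefs, the total gap, and the amount by which her estimate exceeds its one-step look-ahead:
\[
u_k(s):=Q_k^1(s,\pi_k(s)),\qquad G_k:=\sum_i g_k^i,\qquad m_k:=\pos{Q_k^1-r-\gamma Pu_k}.
\]
All three are bounded. The next lemma, proved in Appendix~\ref{app:ident}, is the only place where the single controller is needed.

\begin{lemma}\label{lem:ident}
In an identical-interest MG with single controller, with $C:=3^nB$, we have
\begin{align}
u_{k+1}&\ge u_k+\alpha_kG_k-\beta_km_k-C\alpha_k^2,\label{eq:u}\\
m_{k+1}&\le m_k-(1-\gamma)\beta_km_k+C\alpha_k^2.\label{eq:m}
\end{align}
\end{lemma}

We now apply Lemma~\ref{lem:seq}(a) three times. Applied to \eqref{eq:m}, it gives $\sum_k\beta_km_k<\infty$. Applied to \eqref{eq:u} with $z_k=-u_k(s)$, it then shows that $u_k$ converges to some $v_*$ and that
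\begin{equation}\label{eq:sum}
\sum_k\alpha_kG_k(s)<\infty\qquad\forall s.
\end{equation}
By Remark~\ref{rem:slow}, $G_{k+1}(s)\le G_k(s)+2nL\alpha_k$, so
\[
G_{k+1}(s)^2\le G_k(s)^2+4nL\,\alpha_kG_k(s)+4n^2L^2\alpha_k^2.
\]
The last two terms are summable, so a third application shows that $G_k(s)$ converges. Its limit is zero, by \eqref{eq:sum} and $\sum_k\alpha_k=\infty$.\footnote{Passing from a weighted sum to a limit by slow variation is familiar from gradient methods; see, e.g., \citep{BT00}.} Thus $g_k^i\to0$ for all $i$, and $v_k^1=u_k+g_k^1\to v_*$.

Put $Q_*:=r+\gamma Pv_*$. Lemma~\ref{lem:seq}(b), with $D_k=\pm(Q_k^1-Q_*)$ and $d_k=\pm(v_k^1-v_*)$, gives $Q_k^1\to Q_*$. For any two players $i$ and $j$,
\[
v_k^i(s)-v_k^j(s)=(Q_k^i-Q_k^j)(s,\pi_k(s))+g_k^i(s)-g_k^j(s)\le\pos{Q_k^i-Q_k^j}+o(1).
\]
So Lemma~\ref{lem:seq}(b) applies to $D_k=Q_k^i-Q_k^j$ and $d_k=v_k^i-v_k^j$. Using both orders of $i$ and $j$, we see that these differences vanish. This proves \eqref{eq:goal}, with $v_*^i=v_*$ and $Q_*^i=Q_*$ for all $i$.

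\paragraph{Zero-sum games.} Here the learning enters only through the following bound, proved in Appendix~\ref{app:zero}.

\begin{lemma}\label{lem:zero}
In any two-player MG, for each state $s$,
\[
\limsup_{k\to\infty}\Big(v_k^1(s)+v_k^2(s)-\max_a\,(Q_k^1+Q_k^2)(s,a)\Big)\le0.
\]
\end{lemma}

Since $r^1+r^2=0$, this lets us apply Lemma~\ref{lem:seq}(b) to $D_k=Q_k^1+Q_k^2$ and $d_k=v_k^1+v_k^2$. We obtain
\begin{equation}\label{eq:upper}
\pos{Q_k^1+Q_k^2}\to0,\qquad\pos{v_k^1+v_k^2}\to0.
\end{equation}
For a bound in the other direction, take $v_*^i$, $Q_*^i$ and $\hat\pi$ from \eqref{eq:shapley}. A best response does at least as well as $\hat\pi^i$, so
\[
v_k^i(s)\ge Q_k^i(s,\hat\pi^i(s),\pi_k^{-i}(s))\ge v_*^i(s)-\pos{Q_*^i-Q_k^i}.
\]
Lemma~\ref{lem:seq}(b), with $D_k=Q_*^i-Q_k^i$ and $d_k=v_*^i-v_k^i$, gives
\begin{equation}\label{eq:lower}
\pos{Q_*^i-Q_k^i}\to0,\qquad\pos{v_*^i-v_k^i}\to0\qquad(i=1,2).
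\end{equation}
Because $Q_*^1=-Q_*^2$, we have $Q_k^i-Q_*^i=(Q_k^1+Q_k^2)+(Q_*^{-i}-Q_k^{-i})$, and likewise for the values. Hence \eqref{eq:upper} and \eqref{eq:lower} give $Q_k^i\to Q_*^i$ and $v_k^i\to v_*^i$. Finally, the non-negative gaps satisfy
\[
g_k^1(s)+g_k^2(s)=v_k^1(s)+v_k^2(s)-(Q_k^1+Q_k^2)(s,\pi_k(s))\to0.
\]
This proves \eqref{eq:goal}.

\paragraph{Identification of the limit.} Part (a) has been shown. Let $\pi_*$ be a limit point of $\{\pi_k\}$. Passing to the limit in the definitions of $v_k^i$ and $g_k^i$, and using \eqref{eq:goal}, we get
\begin{equation}\label{eq:limit}
v_*^i(s)=\max_{a^i}Q_*^i(s,a^i,\pi_*^{-i}(s))=Q_*^i(s,\pi_*(s))\qquad\forall(i,s).
\end{equation}
Thus $Q_*^i$ solves \eqref{eq:bellman} for $\pi_*$. Moreover, for every $\pi^i$,
\[
v_*^i(s)\ge(r^i+\gamma Pv_*^i)(s,\pi^i(s),\pi_*^{-i}(s))\qquad\forall s,
\]
with equality for $\pi^i=\pi_*^i$. Iterating gives $U^i(s;\pi^i,\pi_*^{-i})\le v_*^i(s)=U^i(s;\pi_*)$, so $\pi_*$ is a stationary NE. Since the space of profiles is compact, (b) follows.

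For (c), fix $s$ and one coordinate of $\pi_k(s)$. Its increments tend to zero, so its limit points fill the interval between its lower and upper limits. By compactness and \eqref{eq:limit}, each of these points is the corresponding coordinate of an equilibrium of the stage-game at $s$. The interval is therefore countable, and so it is a single point. Hence $\pi_k$ converges, and its limit is a stationary NE by (b). \hfill$\square$

\section{Discussions and Conclusions}\label{sec:conclusion}

The convergence of \eqref{eq:FP} rests on two inequalities in one class of games and on one induction in the other. The proof also shows where each hypothesis is used.

\begin{itemize}
\item \textbf{Step sizes.} The identical-interest argument does not use $\beta_k/\alpha_k\to0$, and the zero-sum argument does not use (iii). This agrees with the comments in \citep{SZO22}.
\item \textbf{The single controller.} The zero-sum argument holds for arbitrary transitions, so it also covers the synchronous form of the dynamic in \citep{SPO22}. For identical interests, the single controller and the common initial estimate make the first-order term in \eqref{eq:u} equal to the total gap. We make no claim without these two assumptions.
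\item \textbf{Asynchronous and model-free updates.} Like \citet{SZO22}, we update every state at every stage, with known transitions. It would be useful to find equally direct proofs when only the visited state is updated.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:seq}}\label{app:seq}

(a) The sequence $z_k+\sum_{l<k}b_l-\sum_{l<k}c_l$ is non-increasing and bounded below, so it converges. Since $z_k$ is bounded, $\sum_lb_l<\infty$, and then $z_k$ converges.

(b) Put $z_k:=\pos{D_k}$ and fix $\epsilon>0$. For large $k$ we have $\gamma\pos{d_k}\le\gamma z_k+(1-\gamma)\epsilon$, and therefore
\[
z_{k+1}-\epsilon\le\big(1-(1-\gamma)\beta_k\big)(z_k-\epsilon).
\]
The product of these factors tends to zero because $\sum_k\beta_k=\infty$. So $\limsup_kz_k\le\epsilon$. Hence $z_k\to0$, and $\pos{d_k}\le z_k+o(1)\to0$. \hfill$\square$

\section{Proof of Lemma \ref{lem:ident}}\label{app:ident}

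The difference $Q_k^i-Q_k^1$ starts at zero and obeys
\[
Q_{k+1}^i-Q_{k+1}^1=(1-\beta_k)(Q_k^i-Q_k^1)+\beta_k\gamma P(v_k^i-v_k^1).
\]
Since player $1$ is the single controller, it is a function of $(s,a^1)$ alone. A change of action by a player $i\ne1$ therefore has the same effect on $Q_k^1$ as on $Q_k^i$, so
\[
Q_k^1(s,a_k^i(s),\pi_k^{-i}(s))-u_k(s)=g_k^i(s).
\]
For $i=1$ this identity holds by definition. Now substitute $\pi_{k+1}^i=\pi_k^i+\alpha_k(a_k^i-\pi_k^i)$ into the multilinear function $Q_k^1(s,\cdot)$. By the identity, the terms linear in $\alpha_k$ sum to $\alpha_kG_k(s)$. Each set $J$ of two or more players contributes a term of size at most $(2\alpha_k)^{|J|}B$, and these add up to at most $C\alpha_k^2$. Thus
\[
Q_k^1(s,\pi_{k+1}(s))\ge u_k(s)+\alpha_kG_k(s)-C\alpha_k^2.
\]
Since $v_k^1\ge u_k$, we also have $Q_{k+1}^1-Q_k^1\ge\beta_k(r+\gamma Pu_k-Q_k^1)\ge-\beta_km_k$. Evaluating this at $(s,\pi_{k+1}(s))$ and adding gives \eqref{eq:u}.

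Next, $\alpha_kG_k\ge\beta_kg_k^1=\beta_k(v_k^1-u_k)$, so \eqref{eq:u} implies
\[
(1-\beta_k)u_k+\beta_kv_k^1\le u_{k+1}+\beta_km_k+C\alpha_k^2.
\]
Inserting $Q_k^1\le r+\gamma Pu_k+m_k$ into \eqref{eq:Q}, we obtain
\begin{align*}
Q_{k+1}^1&\le r+\gamma P\big((1-\beta_k)u_k+\beta_kv_k^1\big)+(1-\beta_k)m_k\\
&\le r+\gamma Pu_{k+1}+\big(1-(1-\gamma)\beta_k\big)m_k+C\alpha_k^2.
\end{align*}
The last two terms are non-negative, so \eqref{eq:m} follows. \hfill$\square$

\section{Proof of Lemma \ref{lem:zero}}\label{app:zero}

Fix $s$ and omit it from the notation. Put $\mu_k:=\max_a(Q_k^1+Q_k^2)(a)$ and $h_k:=v_k^1+v_k^2-\mu_k$. The \emph{length} of the set of stages $[k,l):=\{k,\dots,l-1\}$ is $\sum_{\tau=k}^{l-1}\alpha_\tau$. We call $[k,l)$ a \emph{window} if its length is at most $1$. By Remark~\ref{rem:slow} and (iv), on a window we have
\begin{equation}\label{eq:frozen}
\|Q_l^i-Q_k^i\|\le\eta_k:=2B\sup_{\tau\ge k}\beta_\tau/\alpha_\tau,\qquad\text{and}\qquad\eta_k\to0.
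\end{equation}
Define
\[
\lambda_{kl}:=\prod_{\tau=k}^{l-1}(1-\alpha_\tau),\qquad E(k,l):=\max\{0,\;h_l-\lambda_{kl}h_k\}.
\]
For $k\le t\le l$ we have $h_l-\lambda_{kl}h_k=\lambda_{tl}(h_t-\lambda_{kt}h_k)+(h_l-\lambda_{tl}h_t)$, so
\begin{equation}\label{eq:subadd}
E(k,l)\le E(k,t)+E(t,l).
\end{equation}
Let $e_N(k)$ be the supremum of $E$ over the windows that start at stage $k$ or later and in which at most $N$ different actions are played. Actions of different players count as different. We show by induction on $N$ that $e_N(k)\to0$ as $k\to\infty$. A window with no actions is empty, so $e_0=0$.

Let $N\ge1$. Fix an integer $M\ge2$, and take $k$ so large that $\alpha_\tau\le1/M$ for all $\tau\ge k$. Consider a window $[k,l)$ with at most $N$ actions. Cut it into consecutive blocks, closing a block as soon as its length reaches $1/M$. There are at most $M$ blocks, each of length at most $2/M$. Call a block \emph{full} if every action played in the window is played in that block. Let $t$ be the right endpoint of the last full block, and let $t=k$ if there is none.

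Each block in $[t,l)$ is a window with at most $N-1$ actions. By \eqref{eq:subadd}, $E(t,l)\le Me_{N-1}(k)$.

To bound $E(k,t)$, assume $t>k$ and write $\lambda:=\lambda_{kt}$. By \eqref{eq:pi},
\[
\pi_t^i=\lambda\pi_k^i+(1-\lambda)x^i,
\]
where $x^i$ is a mixture of the actions played by $i$ in $[k,t)$. Each of these actions was a best response at some stage of the last full block. By Remark~\ref{rem:slow}, its payoff at stage $t$ is within $4L/M$ of $v_t^i$. Using \eqref{eq:frozen}, we get
\begin{align*}
v_t^i-4L/M\le Q_t^i(x^i,\pi_t^{-i})
&=\lambda Q_t^i(x^i,\pi_k^{-i})+(1-\lambda)Q_t^i(x^1,x^2)\\
&\le\lambda v_k^i+\eta_k+(1-\lambda)Q_t^i(x^1,x^2).
\end{align*}
Add this over $i=1,2$. Since $(Q_t^1+Q_t^2)(x^1,x^2)\le\mu_t$ and $|\mu_t-\mu_k|\le2\eta_k$, the result is $h_t\le\lambda h_k+8L/M+4\eta_k$. Hence, by \eqref{eq:subadd},
\[
E(k,l)\le 8L/M+4\eta_k+Me_{N-1}(k).
\]
The right-hand side is non-increasing in $k$, so it also bounds $e_N(k)$. Letting $k\to\infty$ and then $M\to\infty$ completes the induction.

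The case $N=|A^1|+|A^2|$ covers all windows. For each large $l$, take the largest $k$ such that $[k,l)$ has length at least $1/2$. By (i) and (ii), $k\to\infty$ as $l\to\infty$, and $[k,l)$ is eventually a window. Since $\lambda_{kl}\le\exp(-1/2)$,
\[
h_l\le \exp(-1/2)\max\{0,h_k\}+e_N(k).
\]
So the finite number $H:=\limsup_l\max\{0,h_l\}$ satisfies $H\le \exp(-1/2)H$, and $H=0$. \hfill$\square$

\section{Proof of Proposition \ref{prop:example}}\label{app:example}

Take one state, any $\gamma\in[0,1)$, and
\[
r^1=-r^2=\begin{pmatrix}1&0&1/4\\0&\sqrt2&1/4\end{pmatrix},\qquad
\alpha_k=\frac1{k+2},\qquad\beta_k=\frac{\alpha_k}{\ln(k+3)}.
\]
This is the game of \citet{Moon26} with one entry made irrational, to exclude ties between the rows. For $k\ge1$, $Q_k^i$ is a positive multiple of $r^i$ plus a constant, so the players best respond in the game $(r^1,r^2)$.

Let $x_k$ be the weight of $\pi_k^1$ on row $1$, and let $\delta_k:=\pi_k^2(1)-\sqrt2\,\pi_k^2(2)$. The beliefs are positive rationals, so $\delta_k\ne0$. Row $1$ is played when $\delta_k>0$, and row $2$ when $\delta_k<0$. If $\delta_k>0$ for all large $k$, then $x_k\to1$. Column $2$ is then eventually the only best response, so $\delta_k\to-\sqrt2$, a contradiction. Likewise, if $\delta_k<0$ for all large $k$, then $x_k\to0$ and $\delta_k\to1$, again a contradiction.

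Thus $\delta_k$ changes sign infinitely often. It can turn positive only when column $1$ is played, which requires $x_k\le1/4$. It can turn negative only when column $2$ is played, which requires $\sqrt2(1-x_k)\le1/4$ and so $x_k>3/4$. Therefore $x_k$ does not converge. \hfill$\square$

\end{document}
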